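\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\DMulC}{\textsc{Dir-MulC}}
\newcommand{\UMulC}{\textsc{Undir-MulC}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Multicut and Induced Matchings in the Demand Graph:\\ Tight Flow-Cut Gaps and Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of Multicut consists of an edge-weighted supply graph $G$ and a demand graph $H$. The task is to delete edges of least total weight from $G$ so that no demand pair remains connected. In directed graphs the flow-cut gap can be as large as the number $k$ of sources, and this happens when $H$ is a matching. Chekuri and Madan asked whether induced matchings in $H$ are the only obstacle to a good approximation. We show that they are, up to a logarithmic factor, and that this factor cannot be avoided.

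Let $\mu$ be the size of a largest induced matching between the sources and the sinks of $H$. For \emph{every} directed demand graph we prove that the flow-cut gap lies between $\mu/3$ and $2\mu\ln(1+k/\mu)$. The upper bound comes with a polynomial-time rounding algorithm. It is tight up to an absolute constant for all $2\le\mu\le k$, and under the Unique Games Conjecture so is the approximation ratio. Previously no bound better than $O(k)$ in terms of these parameters was known, even for $\mu=2$.

In undirected graphs the flow-cut gap is also $\Omega(\log k)$ for $\mu=2$. There we bypass the gap with a new linear program, and obtain an $O(\mu^2)$-approximation whose running time is a polynomial of degree independent of $\mu$.
\end{abstract}

\section{Introduction}

In the minimum Multicut problem we are given a \emph{supply} graph $G=(V,E)$ with nonnegative edge weights $w$, and a simple \emph{demand} graph $H=(V,F)$. A \emph{multicut} is a set $E'\subseteq E$ such that $G-E'$ has no $s$-$t$ path for any $(s,t)\in F$. We seek a multicut of minimum weight. Following Chekuri and Madan \cite{CM17}, we write \DMulC{} when both graphs are directed and \UMulC{} when both are undirected. A \emph{source} is a vertex that some demand edge leaves. Throughout, $k\ge1$ is the number of sources and $n=|V|$. In an undirected demand graph both ends of each edge count as sources.

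Most algorithms for the problem round the following relaxation, where $\mathcal P_{st}$ is the set of $s$-$t$ paths in $G$:
\begin{equation}\label{eq:lp}
\min \sum_{e\in E} w_ex_e \qquad\text{s.t.}\qquad \sum_{e\in p}x_e\ge 1\ \ \text{ for } p\in\mathcal P_{st},\ (s,t)\in F,\qquad x\ge0 .
\end{equation}
Its dual is maximum multicommodity flow, so its integrality gap is called the \emph{flow-cut gap}. For undirected graphs the worst-case gap is $\Theta(\log k)$ \cite{GVY96}. Directed graphs behave much worse. Cutting each source from its sinks separately gives the bound $k$, and Saks, Samorodnitsky and Zosin \cite{SSZ04} showed that the gap can be arbitrarily close to $k$. Under the Unique Games Conjecture (UGC), no polynomial-time algorithm achieves the ratio $k-\eps$ for a fixed $k$ \cite{CM17,Lee17}. As a function of $n$, the directed gap is $\tilde\Omega(n^{1/7})$ \cite{CK09}. Bodwin and Samborska \cite{BS26} recently proved the upper bound $n^{1/3+o(1)}$, improving on \cite{AAC07}.

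\medskip\noindent\textbf{The role of the demand graph:}
Some demand graphs are far easier than these bounds suggest. Let $\alpha_H$ be the supremum of the flow-cut gap over all supply graphs when the directed demand graph is $H$. If $H$ is complete (Multiway Cut), then $\alpha_H\le2$ \cite{NZ01}. If $H$ has the edges $(s_i,t_j)$ for $i\le j$ (\textsc{Triangle-Cast}, which arises in network coding with delay constraints), then $\alpha_H=O(\log k)$ \cite{CKKV15}. The closely related Linear 3-Cut problem has a tight $\sqrt2$-approximation \cite{BCKM20}.

Chekuri and Madan \cite{CM17} began a systematic study of how $H$ affects the problem. They proved that $\alpha_H$ is the UGC-hardness threshold for every fixed bipartite $H$. They also proved that $\alpha_H\le h$, where $h$ is the length of a longest \emph{induced matching-extension}. This is a sequence of demand edges $(s_1,t_1),\dots,(s_h,t_h)$ with $(s_i,t_j)\notin F$ for $i>j$. The parameter $h$ can be much larger than the gap: it equals $k$ for \textsc{Triangle-Cast}. The lower bound of \cite{SSZ04}, on the other hand, uses a matching. This led them to ask whether excluding an induced matching of size $t$ guarantees a $t$-approximation. We consider the general form of their question.

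\begin{question}\label{q:dir}
How large can the flow-cut gap of \DMulC{} be, and how well can the problem be approximated, when $H$ has no large induced matching?
\end{question}

For undirected graphs they gave a $2$-approximation when $H$ is $tK_2$-free, that is, has no induced matching of size $t$. The algorithm lists all maximal independent sets of $H$ and takes time $n^{O(t)}$. It is therefore polynomial only for constant $t$.

\begin{question}\label{q:undir}
Can \UMulC{} be approximated within a function of the induced matching size alone, in time polynomial in the input? Does the relaxation \eqref{eq:lp} suffice for this?
\end{question}

Other parameters of $H$ have been used for undirected graphs \cite{GVY96,SV09}. Induced matchings also play a central role in the classification of demand patterns for disjoint paths by Marx and Wollan \cite{MW15}.

\subsection{Our Results}

We use the following version of induced matchings.

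\begin{definition}
Demand edges $(s_1,t_1),\dots,(s_m,t_m)$ of a directed graph $H$ form an \emph{induced matching} if $(s_i,t_j)\notin F$ whenever $i\ne j$. The largest such $m$ is denoted $\mu(H)$. For undirected $H$, we define $\mu(H)$ after replacing each edge by two opposite directed edges.
\end{definition}

Call a directed graph \emph{bipartite} if all its edges go from one side of a bipartition to the other. For such graphs this is the usual notion of an induced matching. In general the definition ignores demands between two $s_i$'s, between two $t_i$'s, and from a $t_j$ to an $s_i$. It has to, because the supply graph can make those demands vacuous. We have $\mu=1$ for \textsc{Triangle-Cast}, $\mu=2$ for Multiway Cut, and $\mu=k$ for a matching.

Our main result applies to every directed demand graph.

\begin{theorem}\label{thm:upper}
Let $H$ be a directed demand graph with $k$ sources, and let $\mu=\mu(H)$. Then
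\[
\frac{\mu}{3}\ \le\ \alpha_H\ \le\ 2\mu\ln\Big(1+\frac k\mu\Big).
\]
A randomized polynomial-time algorithm rounds any feasible solution of \eqref{eq:lp} to a multicut whose expected weight is at most $2\mu\ln(1+k/\mu)$ times that of the solution.
\end{theorem}

So one combinatorial parameter determines the gap of each demand graph up to a factor $O(\log k)$. The upper bound recovers the $O(\log k)$ bound for \textsc{Triangle-Cast} at $\mu=1$ and the $O(k)$ bound at $\mu=k$. The logarithm is needed throughout the range $\mu\ge2$.

\begin{theorem}\label{thm:lower}
For all integers $2\le\mu\le k$ there is a bipartite directed demand graph $H$ with at most $k$ sources and $\mu(H)\le\mu$ such that
\[
\alpha_H\ >\ \frac1{120}\,\mu\ln\Big(1+\frac k\mu\Big).
\]
\end{theorem}

The hardness theorem of \cite{CM17} turns these gaps into inapproximability.

\begin{corollary}\label{cor:hard}
Assume the UGC.
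\begin{enumerate}
\item For the fixed graph $H$ of Theorem~\ref{thm:lower}, it is NP-hard to approximate \DMulC{} with demand graph $H$ within $\frac1{120}\mu\ln(1+k/\mu)$.
\item For every fixed directed graph $H$ and every $\eps>0$, it is NP-hard to approximate \DMulC{} with demand graph $H$ within $\mu(H)/3-\eps$.
\end{enumerate}
\end{corollary}

A recent preprint \cite{OpenAI26} gives a proof of the UGC, which would remove the assumption. Nothing else in this paper depends on it.

For $\mu\ge2$, the answer to Question~\ref{q:dir} is thus $\Theta(\mu\log(1+k/\mu))$, both for the gap and for the approximation ratio. The $t$-approximation asked for in \cite{CM17} fails already at $t=3$, but it holds up to a factor $O(\log k)$ for all $t$. We also get a dichotomy with no growth rates between logarithmic and linear.

\begin{corollary}\label{cor:dich}
Let $\mathcal H$ be a class of directed demand graphs that is closed under taking induced subgraphs. Let $\alpha_{\mathcal H}(k)$ be the supremum of $\alpha_H$ over its members with at most $k$ sources. If $\mu$ is bounded on $\mathcal H$, then $\alpha_{\mathcal H}(k)=O(\log k)$, and \DMulC{} has an $O(\log k)$-approximation for demand graphs in $\mathcal H$. Otherwise $\alpha_{\mathcal H}(k)=\Theta(k)$.
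\end{corollary}

We now turn to Question~\ref{q:undir}. Here too the standard relaxation loses a logarithm.

\begin{proposition}\label{prop:undirgap}
There are instances of \UMulC{} with arbitrarily large $k$ in which $H$ is $2K_2$-free, $\mu(H)\le2$, and the flow-cut gap is $\Omega(\log k)$.
\end{proposition}

In contrast with the directed case, a different relaxation removes the dependence on $k$.

\begin{theorem}\label{thm:undir}
There is a randomized algorithm that, given an instance of \UMulC{} and an integer $\mu$ with $\mu(H)\le\mu\le k$, returns a multicut of expected weight at most $20\mu^2$ times the optimum. Its expected running time is bounded by a fixed polynomial in the input size.
\end{theorem}

If $H$ is an undirected bipartite $tK_2$-free graph, then $\mu(H)\le 2(t-1)$. To see this, split an induced matching according to the side that contains $s_i$. For these graphs Theorem~\ref{thm:undir} gives an $O(t^2)$-approximation in polynomial time for all $t$ at once.

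We note what these results leave open. They do not improve the worst-case bounds in terms of $n$ for arbitrary $H$. Theorem~\ref{thm:lower} does not cover $\mu=1$. Finally, a non-bipartite $tK_2$-free graph can have large $\mu$, as a clique with a pendant edge at each vertex shows. For such graphs Theorem~\ref{thm:undir} does not replace the algorithm of \cite{CM17}.

\medskip\noindent\textbf{Techniques:}
We build on the labeling view of \cite{CM17}, in which a vertex is labeled by the terminals that reach it. We keep less information: the label of a vertex is the set of sinks that it may not reach. This set is a union of neighborhoods in $H$, and at most $\mu$ of those neighborhoods are essential to the union.

For Theorem~\ref{thm:upper}, each source grows a ball with a truncated exponential radius. Such radii are a standard tool for undirected decompositions \cite{LS93,Bartal96}. In a directed graph an edge can lie on the boundaries of many balls, but we pay only for balls that are essential to its label. Counting essential elements in this way goes back to the sampling arguments of Clarkson \cite{Clarkson95} and of G\"artner and Welzl \cite{GW01}.

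Theorem~\ref{thm:lower} starts from the observation that the far pairs of a graph of large girth have $\mu\le2$. We then take a product, as \cite{SSZ04} do with paths, and bound the optimum by a direct count. Theorem~\ref{thm:undir} uses an LP that assigns each vertex a distribution over single terminals. We round it by combining the correlated sampling of Kleinberg and Tardos \cite{KT02} with the leave-one-out bound familiar from learning intersection-closed classes \cite{HSW90}.

\medskip\noindent\textbf{Organization:}
Section~\ref{sec:dir} gives the rounding algorithm for \DMulC. Section~\ref{sec:lower} proves the lower bounds and the corollaries. Section~\ref{sec:undir} gives the algorithm for \UMulC.

\section{Approximating \DMulC{} with small induced matchings}\label{sec:dir}

In this section we prove the upper bound in Theorem~\ref{thm:upper}. Let $S$ be the set of sources. For $s\in S$ let $N(s)=\{t:(s,t)\in F\}$, and for $A\subseteq S$ let $N(A)=\bigcup_{s\in A}N(s)$. We call $s\in A$ \emph{essential in $A$} if $N(s)\not\subseteq N(A\setminus\{s\})$. Both of our algorithms use $\mu(H)$ only through the next lemma.

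\begin{lemma}\label{lem:ess}
Every set $A\subseteq S$ has at most $\mu(H)$ essential elements. Moreover, $A$ has a subset $B$ with $|B|\le\mu(H)$ and $N(B)=N(A)$.
\end{lemma}
\begin{proof}
For each essential $s$, choose $t_s\in N(s)\setminus N(A\setminus\{s\})$. The edges $(s,t_s)$ form an induced matching, which proves the first claim. For the second, let $B$ be a minimal subset of $A$ with $N(B)=N(A)$. Every element of $B$ is essential in $B$.
\end{proof}

Let $x$ be a feasible solution of \eqref{eq:lp}, and let $d(u,v)$ be the distance from $u$ to $v$ in $G$ under the lengths $x$. Put $\lambda=\ln(1+k/\mu)$. Define the probability density
\[
p(r)=\frac{\lambda e^{-\lambda r}}{1-e^{-\lambda}}\quad\text{for }0<r<1,\qquad p(r)=0\quad\text{otherwise}.
\]

\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Algorithm 1: Rounding for \DMulC}
\begin{enumerate}
\item For each $s\in S$, independently draw a radius $r_s$ with density $p$.
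\item For each $v\in V$, set $A(v)=\{s\in S: d(s,v)<r_s\}$ and $L(v)=N(A(v))$.
\item Return $E'=\{(u,v)\in E: L(u)\not\subseteq L(v)\}$.
\end{enumerate}
\end{minipage}}\medskip

The algorithm does not cut every edge that leaves a ball. An edge may leave the ball of $s$ at no cost if the balls containing its head already forbid all sinks of $s$.

\begin{lemma}\label{lem:feas}
The set $E'$ is a multicut.
\end{lemma}
\begin{proof}
Let $(s,t)\in F$. Since $d(s,s)=0<r_s$, we have $t\in L(s)$. Every source $s'$ with $t\in N(s')$ satisfies $d(s',t)\ge1>r_{s'}$, because $x$ is feasible. Hence $t\notin L(t)$. Labels can only grow along a path in $G-E'$, so no such path leads from $s$ to $t$.
\end{proof}

\begin{lemma}\label{lem:prob}
For every edge $e=(u,v)$ we have $\Pr[e\in E']\le 2\mu\lambda x_e$.
\end{lemma}
\begin{proof}
Let $q(r)=\Pr[r_s>r]$. For $0<r<1$ we have $q(r)=(e^{-\lambda r}-e^{-\lambda})/(1-e^{-\lambda})$, so $p(r)=\lambda\big(q(r)+1/(e^\lambda-1)\big)$. Since $e^\lambda-1=k/\mu$, we obtain
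\begin{equation}\label{eq:hazard}
p(r)\le\lambda\Big(q(r)+\frac\mu k\Big)\qquad\text{for all } r>0 .
\end{equation}

Define the \emph{slack} of a source $s$ as $z_s=r_s-d(s,u)$, which is $-\infty$ if $s$ cannot reach $u$. For $z\ge0$ let $A_z=\{s\in S:z_s>z\}$. Then $A_0=A(u)$. The inequality $d(s,v)\le d(s,u)+x_e$ gives $A_{x_e}\subseteq A(v)$. Let $\mathcal E_s(z)$ be the event
\[
N(s)\not\subseteq N(A_z\setminus\{s\}).
\]
For fixed $z$, this event depends only on the radii of the sources other than $s$.

Suppose that $e\in E'$, and choose $t\in L(u)\setminus L(v)$. Among the sources with a demand edge to $t$, let $s$ have the largest slack. Then $z_s>0$ because $t\in N(A_0)$, and $z_s\le x_e$ because $t\notin N(A_{x_e})$. By the choice of $s$ we have $t\notin N(A_{z_s})$, so $\mathcal E_s(z_s)$ holds. We take a union bound over $s$ and condition on $r_s$ to get
\[
\Pr[e\in E']\le\sum_{s}\int_0^{x_e}p\big(d(s,u)+z\big)\,\Pr[\mathcal E_s(z)]\,dz ,
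\]
where the sum is over the sources that reach $u$.

Fix $z$. We have $q(d(s,u)+z)=\Pr[s\in A_z]$, and the event $s\in A_z$ is independent of $\mathcal E_s(z)$. Therefore
\[
q\big(d(s,u)+z\big)\Pr[\mathcal E_s(z)]=\Pr[s\text{ belongs to and is essential in }A_z].
\]
By Lemma~\ref{lem:ess}, these probabilities sum to at most $\mu$. There are at most $k$ terms, so \eqref{eq:hazard} yields
\[
\sum_s p\big(d(s,u)+z\big)\Pr[\mathcal E_s(z)]\le\lambda\Big(\mu+k\cdot\frac\mu k\Big)=2\mu\lambda .
\]
Integrating over $z\in(0,x_e)$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:feas} and~\ref{lem:prob}, Algorithm~1 returns a multicut of expected weight at most $2\mu\lambda\sum_ew_ex_e$. It needs only shortest paths and set operations. We do not have to compute $\mu(H)$. Lemma~\ref{lem:feas} holds for every $\lambda>0$, so we can run the algorithm with each $\mu\in\{1,\dots,k\}$ and keep the cheapest output.
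\end{proof}

\section{Flow-cut gap lower bounds and hardness of approximation}\label{sec:lower}

We first study a demand graph with $\mu\le2$ that forces a logarithmic gap. We then show that $m$ disjoint copies of it multiply the gap by $\Omega(m)$. At the end of the section we prove the lower bound for every $H$ and derive the corollaries.

\subsection{Far pairs in a graph of large girth}

\begin{theorem}[Erd\H{o}s and Sachs \cite{ES63}]
For every $g\ge3$ there is a $4$-regular graph with girth at least $g$ and at most $3^g$ vertices.
\end{theorem}

Fix an integer $r\ge1$. Let $\Gamma$ be a $4$-regular graph with girth at least $6r$ on $M\le3^{6r}$ vertices. It has $2M$ edges. Call two of its vertices \emph{far} if their distance in $\Gamma$ is at least $r$, and \emph{near} otherwise.

\begin{lemma}\label{lem:cycle}
Every cycle of $\Gamma$ contains two far vertices.
\end{lemma}
\begin{proof}
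Suppose that all vertices of a cycle are near one of its vertices $a$. Take a breadth-first search tree of $\Gamma$ rooted at $a$. Some edge of the cycle is not in this tree. Together with the tree paths from its ends to $a$, this edge forms a subgraph containing a cycle of length at most $2(r-1)+1$. This contradicts the girth.
\end{proof}

\begin{lemma}\label{lem:three}
There are no vertices $a_1,a_2,a_3,b_1,b_2,b_3$ of $\Gamma$ such that $a_i$ and $b_j$ are far exactly when $i=j$.
\end{lemma}
\begin{proof}
Suppose there are. For each of the six pairs $i\ne j$, choose a shortest $a_i$-$b_j$ path, and let $T$ be the union of these paths. It is connected and has fewer than $6r$ edges, so it is a tree. Distances in $T$ satisfy $\dist_T(a_i,b_j)<r$ for $i\ne j$, and $\dist_T(a_i,b_i)\ge r$.

Let $c$ be the vertex of $T$ that lies on all three paths between pairs of $a_1,a_2,a_3$. By symmetry, assume that $a_1$ is closest to $c$ among the three. The vertices $a_2$ and $a_3$ do not lie in a common component of $T-c$. So for some $j\in\{2,3\}$, the path in $T$ from $a_j$ to $b_1$ passes through $c$. Then
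\[
\dist_T(a_j,b_1)=\dist_T(a_j,c)+\dist_T(c,b_1)\ge\dist_T(a_1,c)+\dist_T(c,b_1)\ge\dist_T(a_1,b_1)\ge r,
\]
which is a contradiction.
\end{proof}

The undirected gap follows at once. The argument is of the same type as the expander example in \cite{GVY96}. What is new is the structure of the demand graph.

\begin{proof}[Proof of Proposition~\ref{prop:undirgap}]
Let $G=\Gamma$ with unit weights, and let $H$ join all far pairs. Lemma~\ref{lem:three} gives $\mu(H)\le2$.

Suppose that the demand edges $ab$ and $a'b'$ induce $2K_2$. The pairs $aa'$, $ab'$, $ba'$ and $bb'$ are then near. Shortest paths for these four pairs form a connected graph with fewer than $4r$ edges, which must be a tree $T$. Every tree satisfies the four-point inequality
\[
\dist_T(a,b)+\dist_T(a',b')\le\max\{\dist_T(a,a')+\dist_T(b,b'),\ \dist_T(a,b')+\dist_T(b,a')\}.
\]
Here the left side is at least $2r$ and the right side is less than $2r$. This contradiction shows that $H$ is $2K_2$-free.

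Setting $x_e=1/r$ gives a feasible solution of \eqref{eq:lp} with cost $2M/r$. By Lemma~\ref{lem:cycle}, removing a multicut leaves a forest, so a multicut has more than $M$ edges. The gap is therefore at least $r/2$, while $k\le 3^{6r}$. Since the gap is at most $k$, the value of $k$ grows without bound with $r$.
\end{proof}

\subsection{A product construction for \DMulC}

\begin{lemma}\label{lem:product}
For all integers $m,r\ge1$ there is a bipartite directed graph $H$ with at most $m\cdot3^{6r}$ sources such that $\mu(H)\le2m$ and $\alpha_H>mr/3$.
\end{lemma}

\noindent\textbf{The demand graph:}
For each $i\in\{1,\dots,m\}$ and each vertex $a$ of $\Gamma$, create two terminals $s_{i,a}$ and $t_{i,a}$. The demand edges are the pairs $(s_{i,a},t_{i,b})$ for which $a$ and $b$ are far. By Lemma~\ref{lem:three}, an induced matching has at most two edges for each $i$. Hence $\mu(H)\le2m$, and there are at most $mM$ sources.

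\medskip\noindent\textbf{The supply graph:}
Let $\Gamma'$ be obtained from $\Gamma$ by replacing each edge with a path of $m$ edges. Its edge set $\mathcal E$ and vertex set $\mathcal V$ satisfy
\begin{equation}\label{eq:count}
|\mathcal E|=2Mm,\qquad |\mathcal V|=M+2M(m-1)=\Big(1-\frac1{2m}\Big)|\mathcal E| .
\end{equation}
We call the elements of $\mathcal E^m$ \emph{cells} and the elements of $\mathcal V^m$ \emph{corners}. A corner $v$ \emph{belongs to} a cell $c$ if $v_i$ is an end of $c_i$ for every $i$.

The vertices of $G$ are the terminals, the corners, and two vertices $c^-$ and $c^+$ for each cell $c$. Its edges are as follows.
\begin{itemize}
\item Each cell $c$ has an edge $(c^-,c^+)$ of weight $1$.
\item If the corner $v$ belongs to $c$, there are edges $(v,c^-)$ and $(c^+,v)$ of infinite weight.
\item If $v$ is a corner and $v_i=a$ is a vertex of $\Gamma$, there are edges $(s_{i,a},v)$ and $(v,t_{i,a})$ of infinite weight.
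\end{itemize}
The finite value $|\mathcal E|^m$ can be used in place of infinity.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We first bound the fractional optimum. Give each edge $(c^-,c^+)$ length $1/(mr)$, and give all other edges length $0$. No edge enters any $s_{i,a}$ and no edge leaves any $t_{i,b}$. So a path from $s_{i,a}$ to $t_{i,b}$ visits no other terminal, and it moves between corners only through cells. Passing through a cell moves the $i$th coordinate by at most one edge of $\Gamma'$. If $a$ and $b$ are far, their distance in $\Gamma'$ is at least $mr$, so the path has length at least $1$. The optimum of \eqref{eq:lp} is therefore at most $|\mathcal E|^m/(mr)$.

Now consider a multicut of finite weight. Say that a cell $c$ \emph{survives} if the edge $(c^-,c^+)$ is not removed. Join two surviving cells if they have a common corner, and let $K$ be a connected component of the resulting graph. Let $C(K)$ be the set of corners that belong to cells of $K$. After the multicut is removed, every corner of $C(K)$ can still reach every other. The sets $C(K)$ of different components are disjoint. We claim that
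\begin{equation}\label{eq:inj}
|K|\le|C(K)| .
\end{equation}

For each $i$, let $T_i$ be the subgraph of $\Gamma'$ formed by the edges $c_i$ with $c\in K$. Every vertex of $T_i$ is the $i$th coordinate of some corner in $C(K)$. Suppose that $T_i$ contains a cycle. This cycle is a subdivided cycle of $\Gamma$, so by Lemma~\ref{lem:cycle} it contains far vertices $a$ and $b$ of $\Gamma$. Then $s_{i,a}$ reaches $t_{i,b}$ through $C(K)$, which is impossible. Hence $T_i$ is a forest.

Root each tree of $T_i$, and let $f_i$ map each edge of $T_i$ to its end farther from the root. The map $f_i$ is injective. It follows that $c\mapsto(f_1(c_1),\dots,f_m(c_m))$ is injective on $K$. This map sends each cell to one of its own corners, which proves \eqref{eq:inj}.

We sum \eqref{eq:inj} over all components and apply \eqref{eq:count}. The number of surviving cells is at most
\[
|\mathcal V|^m=\Big(1-\frac1{2m}\Big)^m|\mathcal E|^m\le e^{-1/2}|\mathcal E|^m .
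\]
Every multicut therefore has weight at least $(1-e^{-1/2})|\mathcal E|^m>|\mathcal E|^m/3$. The gap exceeds $mr/3$.
\end{proof}

We use one earlier result for the remaining range of parameters.

\begin{theorem}[Saks, Samorodnitsky and Zosin \cite{SSZ04}]\label{thm:ssz}
If $H$ consists of $j$ vertex-disjoint directed edges, then $\alpha_H=j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor\mu/2\rfloor$ and $r=\lfloor\frac16\log_3(k/m)\rfloor$. Then $m\ge\mu/3$ and $k/m\ge2k/\mu\ge1+k/\mu$.

If $r\ge1$, then $r\ge\frac1{12}\log_3(k/m)$. The graph of Lemma~\ref{lem:product} has at most $k$ sources and satisfies $\mu(H)\le\mu$. Its gap is
\[
\alpha_H>\frac{mr}{3}\ge\frac{\mu\ln(1+k/\mu)}{108\ln3}>\frac{\mu\ln(1+k/\mu)}{120}.
\]
If $r=0$, then $1+k/\mu\le k/m<3^6$, so $\ln(1+k/\mu)<7$. In this case a matching with $\mu$ edges suffices, by Theorem~\ref{thm:ssz}.
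\end{proof}

\subsection{Arbitrary demand graphs and hardness}

\begin{lemma}\label{lem:embed}
Let $H$ be any directed demand graph, and let $j=\lceil\mu(H)/3\rceil$. Every instance of \DMulC{} with $j$ demand pairs can be transformed in polynomial time into an instance with demand graph $H$ that has the same fractional and integral optimum values.
\end{lemma}
\begin{proof}
Take an induced matching $(s_i,t_i)$ of size $\mu(H)$. The $s_i$ are distinct, and so are the $t_i$. Each edge of the matching therefore shares a vertex with at most two others. Choosing greedily, we find $j$ vertex-disjoint edges in the matching, say those with $i\le j$.

Given an instance with pairs $(\sigma_i,\tau_i)$ for $i\le j$, add the vertices of $H$ to its supply graph as new vertices. Add edges $(s_i,\sigma_i)$ and $(\tau_i,t_i)$ of infinite weight for $i\le j$. A path between two distinct vertices of $H$ must start at some $s_i$ and end at some $t_{i'}$, with $i,i'\le j$. Such a pair is a demand only if $i=i'$. So the two instances require the same paths to be cut.
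\end{proof}

Lemma~\ref{lem:embed} and Theorem~\ref{thm:ssz} give $\alpha_H\ge\mu(H)/3$. This completes the proof of Theorem~\ref{thm:upper}. For hardness we use the following result.

\begin{theorem}[Chekuri and Madan \cite{CM17}]\label{thm:cm}
Assume the UGC. For every fixed bipartite directed graph $H$ and every $\eps>0$, it is NP-hard to approximate \DMulC{} with demand graph $H$ within $\alpha_H-\eps$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
The first part follows from Theorems~\ref{thm:lower} and~\ref{thm:cm}, because the inequality in Theorem~\ref{thm:lower} is strict. For the second part, Theorems~\ref{thm:ssz} and~\ref{thm:cm} show that the problem with $j$ pairs is hard to approximate within $j-\eps$. Now apply Lemma~\ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If $\mu$ is bounded on $\mathcal H$, apply Theorem~\ref{thm:upper}. Otherwise, for every $j$, some member of $\mathcal H$ has an induced matching of size $j$. The subgraph induced by the ends of this matching belongs to $\mathcal H$. It has at most $2j$ sources, and its gap is at least $j/3$ by Theorem~\ref{thm:upper}. Thus $\alpha_{\mathcal H}(k)=\Omega(k)$. The upper bound $O(k)$ holds for all demand graphs.
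\end{proof}

\section{Approximating \UMulC{} with small induced matchings}\label{sec:undir}

In this section we prove Theorem~\ref{thm:undir}. Let $S$ be the set of vertices incident to demand edges, and let $N(a)$ be the neighborhood of $a$ in $H$. By Lemma~\ref{lem:ess}, the neighborhood of each component of an optimal solution is generated by at most $\mu$ of its terminals. Using these $\mu$-tuples as labels would take time $n^{O(\mu)}$. Our relaxation records only the distribution of one random entry of the tuple.

\subsection{The relaxation}

Add a dummy symbol $\bot$ with $N(\bot)=\emptyset$. For each vertex $v$, the relaxation has a probability distribution $y_v$ on $S\cup\{\bot\}$. Write $y_v(Z)=\sum_{c\in Z}y_v(c)$, and let $\delta_{uv}=\frac12\|y_u-y_v\|_1$ be the total variation distance. The relaxation is
\begin{equation}\label{eq:basis}
\begin{aligned}
\min\quad&\sum_{uv\in E}w_{uv}\,\delta_{uv}\\
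\text{s.t.}\quad&y_a(N(b))\ge1/\mu&&\text{for all } b\in S,\ a\in N(b),\\
&y_b(N(b))=0&&\text{for all } b\in S .
\end{aligned}
\end{equation}
After the absolute values are linearized, this is an LP with $O((n+|E|)k)$ variables.

\begin{lemma}\label{lem:relax}
If $\mu\ge\mu(H)$, the optimum of \eqref{eq:basis} is at most the minimum weight of a multicut.
\end{lemma}
\begin{proof}
Let $E^*$ be a multicut. For each component $P$ of $G-E^*$, Lemma~\ref{lem:ess} gives a set $B_P\subseteq P\cap S$ with $|B_P|\le\mu$ and $N(B_P)=N(P\cap S)$. For $v\in P$, let $y_v$ put mass $1/\mu$ on each element of $B_P$ and the remaining mass on $\bot$.

If $a\in P$ is adjacent to $b$ in $H$, then $b\in N(B_P)$. So $B_P$ meets $N(b)$, and the first constraint holds. If $b\in P$, then $P$ contains no neighbor of $b$, and the second constraint holds. Finally, $\delta_{uv}=0$ for edges inside a component, and $\delta_{uv}\le1$ for the other edges, all of which lie in $E^*$.
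\end{proof}

\subsection{Rounding}

We use the following consequence of the rounding scheme for uniform metric labeling.

\begin{lemma}[Kleinberg and Tardos \cite{KT02}]\label{lem:kt}
Given distributions $(y_v)_{v\in V}$ on a finite set, one can sample $(X_v)_{v\in V}$ in expected polynomial time so that each $X_v$ has distribution $y_v$, and $\Pr[X_u\ne X_v]\le\|y_u-y_v\|_1$ for all $u,v$.
\end{lemma}

\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Algorithm 2: Rounding for \UMulC}

\smallskip
Let $y$ be an optimal solution of \eqref{eq:basis}, and let $m=4\mu^2$. Run independent phases $i=1,2,\dots$ until every vertex has a label. Phase $i$ is as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:kt} independently $m$ times, obtaining $X_v^1,\dots,X_v^m$ for each $v\in V$.
\item Set $L(v)=\bigcup_{j=1}^m N(X_v^j)$ and $g(v)=y_v(\{c: N(c)\not\subseteq L(v)\})$.
\item Draw $\theta$ uniformly from $[\frac1{2\mu},\frac1\mu]$.
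\item Give the label $(i,L(v))$ to each unlabeled vertex $v$ with $g(v)<\theta$.
\end{enumerate}
Return the set $E'$ of edges whose ends have different labels.
\end{minipage}}\medskip

The quantity $g(v)$ is the probability that one more sample would enlarge $L(v)$. The next two lemmas show that a small value of $g(v)$ guarantees feasibility, and that $g(v)$ is usually small.

\begin{lemma}\label{lem:ufeas}
The set $E'$ is a multicut.
\end{lemma}
\begin{proof}
Let $ab\in F$. Consider the phase in which $a$ is labeled. In that phase $g(a)<1/\mu\le y_a(N(b))$. So some $c\in N(b)$ satisfies $N(c)\subseteq L(a)$, and therefore $b\in L(a)$.

On the other hand, $y_b(N(b))=0$, so no sample of $b$ is a neighbor of $b$. Thus $b\notin L(b)$ in every phase. The vertices $a$ and $b$ receive different labels, and every $a$-$b$ path contains an edge of $E'$.
\end{proof}

\begin{lemma}\label{lem:stop}
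In each phase, every vertex $v$ satisfies $g(v)<\theta$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $X^1,\dots,X^{m+1}$ be independent samples from $y_v$. Call an index $j$ \emph{new} if
\[
N(X^j)\not\subseteq\bigcup_{j'\ne j}N(X^{j'}).
\]
The samples at new indices are distinct terminals, and each is essential in the set of sampled terminals. By Lemma~\ref{lem:ess}, at most $\mu$ indices are new. By symmetry,
\[
\mathbb E[g(v)]=\Pr[\text{index }m+1\text{ is new}]\le\frac{\mu}{m+1}.
\]
Markov's inequality now gives $\Pr[g(v)\ge\frac1{2\mu}]\le 2\mu^2/(m+1)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
Fix an edge $uv$. Call a phase \emph{bad} if $L(u)\ne L(v)$, or if exactly one of $g(u)$ and $g(v)$ is less than $\theta$. By Lemma~\ref{lem:kt}, the first event has probability at most $2m\delta_{uv}$.

If $L(u)=L(v)$, then $g(u)$ and $g(v)$ are the masses of the same set under $y_u$ and $y_v$. They differ by at most $\delta_{uv}$. The threshold $\theta$ is independent of the samples and has density $2\mu$, so it separates them with probability at most $2\mu\delta_{uv}$. Each phase is therefore bad with probability at most $(8\mu^2+2\mu)\delta_{uv}$.

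Consider the first phase in which $u$ or $v$ receives a label. If this phase is not bad, both receive the same label in it. By Lemma~\ref{lem:stop}, both vertices are still unlabeled at the start of phase $i$ with probability at most $2^{-(i-1)}$. That event is independent of whether phase $i$ is bad. Hence
\[
\Pr[uv\in E']\le\sum_{i\ge1}2^{-(i-1)}(8\mu^2+2\mu)\,\delta_{uv}\le20\mu^2\delta_{uv}.
\]
With Lemmas~\ref{lem:relax} and~\ref{lem:ufeas}, this proves the approximation guarantee. By Lemma~\ref{lem:stop}, the expected number of phases is $O(\log n)$. Each phase makes $4\mu^2\le4k^2$ calls to Lemma~\ref{lem:kt}. The expected running time is thus a polynomial whose degree does not depend on $\mu$.
\end{proof}

If no bound on $\mu(H)$ is given, we try each $\mu\in\{1,\dots,k\}$ for which \eqref{eq:basis} is feasible. We abandon a run after $\lceil\log_2(4n)\rceil$ phases and keep the cheapest multicut found. Every completed run is feasible, since Lemma~\ref{lem:ufeas} does not use $\mu\ge\mu(H)$. With probability at least $1/4$, the run with $\mu=\mu(H)$ completes and costs at most $40\mu(H)^2$ times the optimum. Repetition makes the failure probability exponentially small.

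\end{document}
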